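\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[left=2.6cm,right=2.6cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Critical Schr\"odinger-Newton and Choquard problems]{Critical Schr\"odinger-Newton and Choquard problems:\\ compactness, multiplicity and nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of arbitrary sign and energy of the nonlocal Brezis-Nirenberg problem. In the three-dimensional ball we answer the Schr\"odinger-Newton version of Brezis' question on small parameters, and the answer depends on the boundary condition for the potential. If the potential vanishes at infinity there are infinitely many solutions for every $\lambda>0$. If it vanishes on the boundary there is no nontrivial solution for small $\lambda$.

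For kernels of order $\mu$ on arbitrary smooth bounded domains, we prove compactness at all energy levels and the existence of infinitely many solutions when $N\ge7$. In contrast with the local problem, the compactness persists in dimensions $4$, $5$ and $6$ as soon as $\mu<N-2$, with $\lambda$ outside the spectrum if $N\le5$.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain. This paper is concerned with the problem
\begin{equation}\label{pb}\tag{$\mathcal P$}
\begin{cases}
-\Delta u=\lambda u+\phi\,|u|^{p-2}u&\hbox{in }\Omega,\\
\phi(x)=\displaystyle\int_\Omega K(x,y)|u(y)|^p\,dy&\hbox{in }\Omega,\\
u=0&\hbox{on }\partial\Omega,
\end{cases}
\qquad p=\frac{2N-\mu}{N-2},
\end{equation}
for two choices of the kernel:
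\begin{itemize}
\item[(G)] $K$ is the Dirichlet Green function $G$ of $-\Delta$ in $\Omega$, and $\mu=N-2$;
\item[(R)] $K(x,y)=|x-y|^{-\mu}$, with $0<\mu<N$.
\end{itemize}
Case (G) is the generalized Schr\"odinger-Newton system of Azzollini, d'Avenia and Vaira \cite{AD,ADV}, in which $-\Delta\phi=|u|^{p}$ and $\phi=0$ on $\partial\Omega$. Case (R) is the critical Choquard problem of Gao and Yang \cite{GY}. For $\mu=N-2$ it is, up to a normalization, the same system with $\phi$ required to vanish at infinity instead of on $\partial\Omega$. In both cases $p$ is critical, so that \eqref{pb} is a nonlocal counterpart of the Brezis-Nirenberg problem \cite{BN}
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{2^*-2}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,\qquad 2^*=\frac{2N}{N-2}.
\end{equation}

The existence results of \cite{AD,ADV,GY} are obtained below the first level at which the Palais-Smale condition fails. For (G), a nontrivial solution is found in \cite{ADV} when $N\ge4$ and $\lambda>0$ is not an eigenvalue, and also at the eigenvalues when $N\ge6$. In the three-dimensional ball, the same paper shows that positive solutions exist for $\lambda$ in an interval to the left of the first eigenvalue, and do not exist for small $\lambda$. For (R), the results of \cite{GY} require $N\ge4$, or $N=3$ and $\lambda$ not small. Positive solutions in dimension three are further studied in \cite{CW,G}.

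Two results on \eqref{BN} indicate what should be asked above that level. Devillanova and Solimini \cite{DS} proved that, for $N\ge7$, solutions of subcritical approximations with bounded energy are compact, and deduced that there are infinitely many solutions for every $\lambda>0$. Their compactness theorem is false for $4\le N\le 6$, since in a ball it would produce radial solutions which are ruled out in \cite{ABP}. For $N=3$, Brezis \cite{B} asked whether \eqref{BN} has a nontrivial solution in the ball for small $\lambda>0$. Sun, Wei and Yang \cite{SWY} have recently shown that it has infinitely many.

We consider both questions for \eqref{pb}. Let $\sigma(-\Delta)$ be the Dirichlet spectrum of $\Omega$ and $\lambda_1$ its minimum. Our first result shows that the two forms of the Schr\"odinger-Newton system give opposite answers to the question of Brezis.

\begin{theorem}\label{Th1}
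Let $N=3$.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{1i} In case {\rm(R)}, suppose that $\mu\le1$ and that $\Omega$ is invariant under the rotations about a line. Then \eqref{pb} has infinitely many sign changing solutions for every $\lambda>0$.
\item\label{1ii} In case {\rm(G)}, suppose that $\Omega$ is strictly starshaped. Then there is $\lambda_0>0$ such that $u=0$ is the only solution of \eqref{pb} for $\lambda\le\lambda_0$. In the unit ball one can take $\lambda_0=0.28$.
\end{enumerate}
\end{theorem}

No assumption on sign, symmetry or energy is made in (\ref{1ii}).

In higher dimensions we need no symmetry of the domain. The energy of $u$ is
\[
I(u)=\frac12\int_\Omega\big(|\nabla u|^2-\lambda u^2\big)\,dx-\frac1{2p}\int_\Omega\int_\Omega K(x,y)|u(x)|^p|u(y)|^p\,dx\,dy .
\]

\begin{theorem}\label{Th2}
Let $\lambda>0$ and suppose that one of the following holds:
\begin{enumerate}[label=(\alph*),ref=\alph*]
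\item\label{a} $N\ge7$, and $K$ is as in {\rm(G)} or {\rm(R)};
\item\label{b} $N=6$, and $K$ is as in {\rm(R)} with $\mu<N-2$;
\item\label{c} $N\in\{4,5\}$, $K$ is as in {\rm(R)} with $\mu<N-2$, and $\lambda\notin\sigma(-\Delta)$.
\end{enumerate}
Then
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{2i} for every $E$, the set of solutions of \eqref{pb} with $I(u)\le E$ is compact in $C^1(\overline\Omega)$;
\item\label{2ii} problem \eqref{pb} has infinitely many solutions. More precisely, there is $c>0$ such that, for all large $E$, the number of pairs of solutions $\pm u$ with $0<I(u)\le E$ is at least
\[
c\,E^\kappa,\qquad \kappa=\frac{N(N+2-\mu)}{2(2N-\mu)}>1 .
\]
\end{enumerate}
\end{theorem}

Thus the restriction $N\ge7$ of \cite{DS} disappears for every kernel which decays more slowly than the Newtonian one. Note that (\ref{a}) includes exponents $p<2$, for which the nonlinearity is not Lipschitz in $u$. This is the case of (G) in every dimension $N\ge7$.

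We also recover the resonance case in dimension five, whose loss is pointed out in \cite{ADV}.

\begin{theorem}\label{Th3}
In case {\rm(G)}, if $N=5$ and $\lambda\in\sigma(-\Delta)$, then \eqref{pb} has a sign changing solution.
\end{theorem}

The threshold $\mu=N-2$ has a simple explanation. A bubble of size $\delta$ interacts with the rest of the solution in two ways. The Dirichlet integral contributes a term of order $\delta^{(N-2)/2}$, of either sign. The potential contributes a term of order $\delta^{\mu/2}$, which is always attractive because $\phi$ depends only on $|u|$. In \eqref{BN} the first term can only be beaten by $\lambda\delta^2$, and this requires $N\ge7$. In \eqref{pb} it is also beaten by the attraction when $\mu<N-2$. In dimension three the same attraction binds a ring of $2m$ bumps of alternating signs, whose energy turns out to be $o(m)$ even for $\mu=1$.

The attraction between bumps of opposite signs was used by Ghimenti and Van Schaftingen \cite{GV} for subcritical Choquard equations. The use of a Pohozaev inequality on a ball of radius $\sqrt\delta$, with a center of dilation outside $\Omega$ near the boundary, comes from \cite{DS}. We combine it with pointwise estimates in the spirit of \cite{DHR}, applied to a single function which controls both $u$ and $\phi$. In this way we need neither a global compactness theorem nor any knowledge of the limit profiles. The symmetry class of Theorem \ref{Th1} goes back to \cite{FJ}, and Theorem \ref{Th3} follows from a modification of the construction of \cite{GR} used in \cite{ADV}.

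We do not settle the existence of infinitely many solutions on general domains when $N=3$, or when $4\le N\le6$ and $\mu\ge N-2$. Nor do we treat the resonance case for $N=4$, and we do not claim that $\lambda_0$ is optimal.

Section \ref{prel} introduces a truncated problem, proves the Pohozaev inequality and describes concentrating sequences. Theorem \ref{Th1} is proved in Section \ref{N3}, and Theorems \ref{Th2} and \ref{Th3} in Section \ref{N4}.

\medskip
\noindent{\bf Notations:} We write $\|u\|=|\nabla u|_2$ for the norm of $H^1_0(\Omega)$ and $|\cdot|_s$ for that of $L^s(\Omega)$. Functions on $\Omega$ are extended by zero, $\nu$ is the outer normal and $d(x)=\dist(x,\partial\Omega)$. Throughout,
\[
a=\frac{N-2}2,\qquad\hbox{so that}\qquad ap=N-\frac\mu2 .
\]
The space $H^-$ is spanned by the eigenfunctions with eigenvalue at most $\lambda$, and $H^+$ is its orthogonal complement. The letters $c$, $C$ denote positive constants which may change at each occurrence.

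\section{Preliminaries}\label{prel}

\subsection{The truncated problem}
Fix $q\in\,]1,p[$. For $M\in[1,\infty]$ let $F=F_M$ be the even function with $F(0)=0$ and $F'(t)=p\,t^{q-1}\min\{t,M\}^{p-q}$ for $t>0$. It is nondecreasing in $M$ and equals $|t|^p$ for $|t|\le M$. Moreover
\begin{equation}\label{F}
qF\le tF'\le pF,\qquad \min\{|t|,1\}^p\le F\le|t|^p,\qquad F\ge|t|-1,\qquad |F'|\le pF^{\frac{p-1}p}.
\end{equation}
We consider, for $u\in H^1_0(\Omega)$, the problem
\begin{equation}\label{pbM}\tag{$\mathcal P_M$}
-\Delta u=\lambda u+\frac1p\,\phi\,F'(u),\qquad \phi(x)=\int_\Omega K(x,y)F(u(y))\,dy .
\end{equation}
It coincides with \eqref{pb} when $M=\infty$, and its solutions with $|u|_\infty\le M$ solve \eqref{pb}. The associated even $C^1$ functional is
\[
I_M(u)=\frac12\big(\|u\|^2-\lambda|u|_2^2\big)-\frac1{2p}D_M(u),\qquad D_M(u)=\int_\Omega\phi\,F(u).
\]
In both cases (G) and (R) we have the standard bounds
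\begin{equation}\label{K}
c\,d(x)d(y)\le K(x,y)\le C|x-y|^{-\mu}.
\end{equation}
Hence the Hardy-Littlewood-Sobolev (HLS) inequality gives $|\phi|_{2N/\mu}\le C\|u\|^p$ and $D_M(u)\le C\|u\|^{2p}$.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{b1} We have $\|u\|^2\le C(1+|I_M(u)|+|I_M'(u)[u]|)$, with $C$ independent of $M$.
\item\label{b2} For $M<\infty$, the functional $I_M$ satisfies the Palais-Smale condition.
\item\label{b3} Solutions of \eqref{pbM} satisfy $0\le\|u\|^2-\lambda|u|_2^2\le\min\big\{D_M(u),\frac{2q}{q-1}I_M(u)\big\}$.
\item\label{b4} If $W\subset H^1_0(\Omega)\cap L^\infty(\Omega)$ is finite dimensional, then $\sup_WI_M=\sup_WI$ for large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{F}, $I_M(u)-\frac12I_M'(u)[u]\ge\frac{q-1}{2p}D_M(u)$. By \eqref{F} and \eqref{K}, $(\int d|u|)^2\le C(1+D_M(u))$. Since the embedding in $L^2$ is compact, $|u|_2^2\le\e\|u\|^2+C_\e(\int d|u|)^2$ for every $\e>0$. These inequalities give (\ref{b1}), and (\ref{b2}) follows because the growth of $F_M$ is subcritical.

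For a solution, $\|u\|^2-\lambda|u|_2^2=\frac1p\int\phi\,uF'(u)$ lies between $\frac qpD_M(u)$ and $D_M(u)$, whence (\ref{b3}). Finally, $I\le I_M\le I_1\le0$ outside a bounded subset of $W$, and on that subset $I_M=I$ for large $M$.
\end{proof}

Critical points will be obtained from the following result of Bartolo, Benci and Fortunato \cite[Theorem 2.4]{BBF}, in the form used in \cite{CFS}.

\begin{proposition}\label{abstract}
Let $J$ be an even $C^1$ functional on a Hilbert space, with $J(0)=0$, satisfying the Palais-Smale condition at all levels in $]0,\beta[$. Let $V$ be a closed subspace of finite codimension, on some sphere of which $J$ has a positive lower bound. Let $W$ be a finite dimensional subspace with $\sup_WJ<\beta$. Then $J$ has at least $\dim W-\operatorname{codim}V$ pairs of critical points with values in $]0,\sup_WJ]$.
\end{proposition}

To a solution of \eqref{pbM} we associate the function
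\[
Z=|u|+\phi^{\frac{N-2}\mu}.
\]
It scales like $u$, and $|Z|_{2^*}$ is bounded in terms of $\|u\|$. For $\alpha\in\{N-2,\mu\}$ put $\K_\alpha g=|\cdot|^{-\alpha}*g$ and $p_\alpha=\frac{2N-\alpha}{N-2}$. By Green's representation and \eqref{F},
\begin{equation}\label{rep}
|u|\le C\K_{N-2}\big(|u|+\phi F(u)^{\frac{p-1}p}\big),\qquad \phi\le C\K_\mu F(u).
\end{equation}
Moreover
\begin{equation}\label{pw}
\phi F(u)^{\frac{p-1}p}\le Z^{p_{N-2}},\qquad F(u)\le Z^{p_\mu},\qquad \phi F(u)\le Z^{2^*}.
\end{equation}
Consequently, with $C$ independent of $M$,
\begin{equation}\label{Z}
Z\le C\K_{N-2}Z+C\sum_{\alpha\in\{N-2,\mu\}}\big(\K_\alpha Z^{p_\alpha}\big)^{\frac{N-2}\alpha}.
\end{equation}
The terms of the sum are superlinear in $Z$, even when $p<2$.

\begin{lemma}\label{reg}
Every weak solution of \eqref{pbM}, $M\in[1,\infty]$, belongs to $W^{2,s}(\Omega)$ for all $s<\infty$, and $Z\in C(\overline\Omega)$.
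\end{lemma}

\begin{proof}
We use a regularity lifting argument, as in \cite{CL}. Fix $s>2^*$ and set
\[
\tau=\min\Big\{1,\frac\mu{N-2}\Big\},\qquad k_\alpha=\frac\alpha{\tau(N-2)}\ge1,\qquad V_\alpha=Z^{\frac{2(N-\alpha)}{N-2}}\,1_{\{Z>A\}}.
\]
As $A\to\infty$, $V_\alpha\to0$ in $L^{N/(N-\alpha)}$. Since $Z\le1+Z^{p_{N-2}}$, inequality \eqref{Z} shows that $w=Z^\tau$ satisfies
\[
w\le C_A+Tw,\qquad Tw:=C\sum_\alpha\big(\K_\alpha(V_\alpha w^{k_\alpha})\big)^{1/k_\alpha}.
\]
On nonnegative functions $T$ is monotone and, by Minkowski's inequality, subadditive. By the HLS inequality, for large $A$ we have $|Tg|_{t}\le\frac12|g|_{t}$ for both $t=2^*/\tau$ and $t=s/\tau$. Iteration gives $w\le\sum_{j<n}T^jC_A+T^nw$. The last term tends to zero in $L^{2^*/\tau}$ and the series converges in $L^{s/\tau}$. Thus $Z\in L^s$ for all $s<\infty$, and the conclusion follows from linear theory.
\end{proof}

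\subsection{A local Pohozaev inequality}
In the rest of this section $\lambda>0$.

\begin{lemma}\label{poho}
There are $\rho_1,c,C>0$ with the following property. Let $u$ solve \eqref{pbM}, and let $y\in\overline\Omega$ and $\rho\le\rho_1$. Write $B_s=B_s(y)$ and $\A=B_{26\rho}\setminus B_\rho$. Then, in case {\rm(R)},
\begin{equation}\label{PR}
\lambda\int_{B_{2\rho}}u^2+c\int_{B_{2\rho}}F(u)\int_{\Omega\setminus B_{26\rho}}F(u)\le C\int_{\A}\Big(\frac{u^2}{\rho^2}+\phi F(u)\Big),
\end{equation}
and, in case {\rm(G)},
\begin{equation}\label{PG}
\lambda\int_{B_{2\rho}}u^2\le C\int_{\A}\Big(\frac{u^2+\phi^2}{\rho^2}+\phi F(u)\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $B_{3\rho}$ does not meet $\partial\Omega$, let $\xi=y$. Otherwise pick $\bar x\in B_{3\rho}\cap\partial\Omega$ and let $\xi=\bar x+\rho\nu(\bar x)$. In both cases $|\xi-y|\le4\rho$ and, for $\rho_1$ small, $(x-\xi)\cdot\nu\le0$ on $\partial\Omega\cap B_{3\rho}$.

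Let $\chi\in C_c^\infty(B_{3\rho})$ satisfy $0\le\chi\le1$, $\chi=1$ on $B_{2\rho}$ and $|\nabla\chi|\le C/\rho$. Put $V=\chi\,(x-\xi)$ and $\A'=B_{3\rho}\setminus B_{2\rho}$, and note that $|DV|\le C$. For $w\in H^2\cap H^1_0(\Omega)$, integration by parts gives
\begin{equation}\label{rellich}
\int_\Omega(-\Delta w)(V\cdot\nabla w+a\chi w)=-\frac12\int_{\partial\Omega}|\partial_\nu w|^2\,V\cdot\nu+O\Big(\int_{\A'}|\nabla w|^2+\frac{w^2}{\rho^2}\Big),
\end{equation}
where the boundary term is nonnegative. Write $f=F(u)$. Taking $w=u$, and using the equation together with $uF'(u)\le pf$, we obtain
\begin{equation}\label{P1}
\lambda\int_{B_{2\rho}}u^2\le\frac\Theta p+C\int_{\A'}\Big(|\nabla u|^2+\frac{u^2}{\rho^2}\Big),\qquad\Theta:=\int_\Omega\phi\,(V\cdot\nabla f+ap\chi f).
\end{equation}

In case (G) we have $f=-\Delta\phi$ and $ap+a=N$. Hence, by \eqref{rellich} with $w=\phi$,
\begin{equation}\label{P2}
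\Theta=-\int_\Omega f\,(V\cdot\nabla\phi+a\chi\phi)+\int_\Omega(N\chi-\dive V)\phi f\le C\int_{\A'}\Big(|\nabla\phi|^2+\frac{\phi^2}{\rho^2}+\phi f\Big).
\end{equation}

In case (R) we integrate by parts and symmetrize. Since $f$ is Lipschitz on $\R^N$, this is justified by using the kernel $(|x-x'|^2+\e^2)^{-\mu/2}$ and letting $\e\to0$. With $g=ap\chi-\dive V$ we find
\[
\Theta=\iint\frac{f(x)f(x')}{|x-x'|^\mu}\,h(x,x')\,dx\,dx',\qquad
h=\frac\mu2\,\frac{(V(x)-V(x'))\cdot(x-x')}{|x-x'|^2}+\frac{g(x)+g(x')}2 .
\]
The function $h$ is bounded, and $g=-\mu/2$ on $B_{2\rho}$. So $h=0$ when both points lie in $B_{2\rho}$, and also when both lie outside $B_{3\rho}$. If $x\in B_{2\rho}$ and $x'\notin B_{26\rho}$, then $|x-\xi|\le6\rho$ and $|x-x'|\ge24\rho$, so that $h\le\frac\mu8-\frac\mu4=-\frac\mu8$. Up to exchanging the points, in every other case one of them lies in $\A$. Therefore
\[
\Theta\le-\frac{\mu}{4(\operatorname{diam}\Omega)^\mu}\int_{B_{2\rho}}f\int_{\Omega\setminus B_{26\rho}}f+C\int_{\A}\phi f .
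\]

To conclude, we use Caccioppoli's inequality $\int_{\A'}|\nabla u|^2\le C\int_\A(\rho^{-2}u^2+\phi f)$ and, in case (G), its analogue for $\phi$.
\end{proof}

\subsection{Concentrating sequences}
We first show that a large value of $Z$ forces a definite amount of $F(u)$ nearby.

\begin{lemma}\label{quantum}
Given $L,A,\e>0$, there are $\rho_*,c,R>0$, independent of $M$, with the following property. Let $u$ solve \eqref{pbM} with $\|u\|\le L$. Let $x\in\overline\Omega$ and $\rho\le\rho_*$ satisfy
\[
Z(x)\ge\e\rho^{-a},\qquad Z\le A\rho^{-a}\ \hbox{ in }B_{\rho/2}(x).
\]
Then
\begin{equation}\label{quant}
\int_{B_{R\rho}(x)}F(u)\ge c\rho^{\mu/2},\qquad\big|\{y\in B_{R\rho}(x):\ c\le\rho^a|u(y)|\le1/c\}\big|\ge c\rho^N .
\end{equation}
\end{lemma}

\begin{proof}
For $|x-y|\ge\rho/2$ we have $|x-y|^{2-N}\le C\rho^{\frac14-a}|x-y|^{-a-\frac14}$. By H\"older's inequality it follows that $\rho^a\K_{N-2}|u|(x)\le C\rho^{1/4}$. So the linear term in \eqref{rep} is negligible if $\rho_*$ is small.

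Let $\tilde u,\tilde Z,\tilde\phi,\tilde f$ be the functions $\rho^au$, $\rho^aZ$, $\rho^{\mu/2}\phi$, $\rho^{ap}F(u)$ evaluated at $x+\rho\,\cdot$. They are bounded in $L^{2^*}$, $L^{2^*}$, $L^{2N/\mu}$ and $L^{2^*/p}$ respectively. Since $\tilde Z(0)\ge\e$, inequalities \eqref{rep} give
\[
\int|y|^{2-N}\tilde\phi\tilde f^{\frac{p-1}p}\,dy+\int|y|^{-\mu}\tilde f\,dy\ge c.
\]
By \eqref{pw} the integrands are bounded by $|y|^{-\alpha}\tilde Z^{p_\alpha}$. For $R\ge2$, the integral of this function over $\{|y|<1/R\}$ is $O(R^{\alpha-N})$. Its integral over $\{|y|>R\}$ is $O(R^{-\alpha/2})$, by H\"older's inequality. Thus, for a fixed large $R$,
\[
\int_{B_R(0)}\big(\tilde\phi\tilde f^{\frac{p-1}p}+\tilde f\big)\ge c .
\]
If $\tilde f$ were small in $L^1(B_R(0))$, then by interpolation $\tilde f^{(p-1)/p}$ would be small in $L^{2^*/p}(B_R(0))$, which is the dual of $L^{2N/\mu}$. This proves the first inequality in \eqref{quant}. In particular $\int_{B_R(0)}|\tilde u|^p\ge c$. Since $p<2^*$ and $\tilde u$ is bounded in $L^{2^*}$, the second inequality follows.
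\end{proof}

We call $(u_n)$ a \emph{concentrating sequence} if $u_n$ solves $(\mathcal P_{M_n})$ for some $M_n\in[1,\infty]$, $\|u_n\|$ is bounded and $|u_n|_\infty\to\infty$. We write $\phi_n$, $Z_n$ and $f_n=F_{M_n}(u_n)$ for the associated functions, and we pass to subsequences freely.

\begin{lemma}\label{points}
Let $(u_n)$ be a concentrating sequence. There are $l\ge1$, sets $X_n=\{x_{1,n},\dots,x_{l,n}\}\subset\overline\Omega$ and scales $\rho_{j,n}\to0$ such that \eqref{quant} holds at each $(x_{j,n},\rho_{j,n})$, with fixed constants, and
\begin{equation}\label{weak}
Z_n\le C\,r_n^{-a},\qquad\hbox{where }r_n(x)=\dist(x,X_n).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $n$. Let $x_1$ be a maximum point of $Z$. Given $x_1,\dots,x_j$, let $x_{j+1}$ be a maximum point of $Z$ on the compact set
\[
E_j=\big\{x\in\overline\Omega:\ Z(x)\min_{i\le j}|x-x_i|^a\ge1\big\},
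\]
as long as this set is not empty. Put $\rho_j=Z(x_j)^{-1/a}$. Then $\rho_j$ is nondecreasing, and $|x_i-x_j|\ge\rho_j$ for $i<j$. Distinguishing the points which lie in $E_{j-1}$ from the others, we see that $Z\le2^a\rho_j^{-a}$ in $B_{\rho_j/2}(x_j)$. So Lemma \ref{quantum} applies whenever $\rho_j\le\rho_*$.

By the separation property, the number of indices with $\rho_j>\rho_*$ is bounded. For the other indices, let $S_j$ be the set in \eqref{quant}, so that $\int_{S_j}|u|^{2^*}\ge c$. If $y\in S_j$, then $\rho_j$ is comparable to $|u(y)|^{-1/a}$ and $|x_j-y|\le R\rho_j$. By separation again, the sets $S_j$ have bounded overlap. Hence the process stops after a number of steps which is bounded independently of $n$.

Along a subsequence this number is constant, $\rho_{j,n}\to0$ for $j\le l$, and the remaining scales are bounded away from zero. Here $l\ge1$ because $|u_n|_\infty\to\infty$. Then $Z\le C$ on $E_l$ and $Z\le r^{-a}$ outside $E_l$, which gives \eqref{weak}.
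\end{proof}

We may assume that each $x_{j,n}$ converges, and we denote by $X\subset\overline\Omega$ the finite set of the limits.

\begin{lemma}\label{zero}
In case {\rm(R)} with $p\ge2$, let $(u_n)$ be a concentrating sequence with $u_n\rightharpoonup0$. Then there is $v\in L^2(\Omega)\setminus\{0\}$ such that
\begin{equation}\label{veq}
\int_\Omega v\,(\Delta\psi+\lambda\psi)=0
\end{equation}
for all $\psi\in C^\infty(\overline\Omega)$ which vanish on $\partial\Omega$ and in a neighborhood of $X$.
\end{lemma}

\begin{proof}
We have $f_n\to0$ in $L^1(\Omega)$, and $Z_n$ is bounded on compact subsets of $\overline\Omega\setminus X$ by \eqref{weak}. Hence $\phi_n\to0$ uniformly on such sets. Since $p\ge2$, on such sets $\phi_nf_n=o(1)u_n^2$, and $v_n=u_n/|u_n|_2$ solves $-\Delta v_n=(\lambda+o(1))v_n$. By elliptic estimates, $v_n$ converges locally uniformly in $\overline\Omega\setminus X$ to some $v\in L^2(\Omega)$ which satisfies \eqref{veq}.

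Suppose that $v=0$. Apply \eqref{PR} at each $y\in X$, with a fixed $\rho$ so small that $\overline\A\cap X=\emptyset$. We get $\int_{B_{2\rho}(y)}v_n^2\le C_\rho\int_\A v_n^2\to0$. Then $|v_n|_2\to0$, which is absurd.
\end{proof}

\section{The dimension $N=3$}\label{N3}

\subsection{An existence result}
We prove (\ref{1i}) of Theorem \ref{Th1}. Here $p=6-\mu$. Let $\mathcal R$ be the rotation by the angle $\pi/m$ about the axis of $\Omega$, and let
\[
H_m=\{u\in H^1_0(\Omega):\ u\circ\mathcal R=-u\}.
\]
The angular Fourier modes of a function in $H_m$ are odd multiples of $m$. So a nonzero function belongs to only finitely many $H_m$, and it is enough to find a nontrivial solution in $H_m$ for all large $m$. For the same reason $\|u\|^2\ge cm^2|u|_2^2$ on $H_m$, and we take $m$ so large that
\begin{equation}\label{coerc}
\|u\|^2\ge2\lambda|u|_2^2\qquad\hbox{on }H_m .
\end{equation}

\begin{lemma}\label{ring}
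There is a bounded function $w\in H_m\setminus\{0\}$ such that
\[
\beta_m:=\max_{t\in\R}I(tw)\le C\,m\,(\log m)^{-\frac1{p-1}},
\]
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ off the axis, and a nonzero smooth function $\zeta$ supported in a sufficiently small ball centered at $0$. Put
\[
w(x)=\sum_{j=0}^{2m-1}(-1)^j\zeta\big(m(\mathcal R^jx-x_0)\big).
\]
The terms have disjoint supports in $\Omega$, so $\|w\|^2\le Cm\cdot m^{-1}=C$. Points in two supports which are $j\ge1$ steps apart are at distance at most $Cj/m$. Since $\mu\le1$,
\[
D_\infty(w)\ge c\,m\sum_{j=1}^mm^{-6}\Big(\frac mj\Big)^\mu\ge c\,m^{1-p}\log m .
\]
It remains to observe that $\beta_m\le C\big(\|w\|^{2p}/D_\infty(w)\big)^{1/(p-1)}$.
\end{proof}

\begin{proof}[Proof of (\ref{1i}) of Theorem \ref{Th1} completed]
Fix $m$ large and let $M_n=n$. We apply Proposition \ref{abstract} to $I_{M_n}$ on $H_m$, with $V=H_m$ and $W=\R w$. By Lemma \ref{basic} and symmetric criticality, for large $n$ we obtain solutions $u_n\in H_m\setminus\{0\}$ of $(\mathcal P_{M_n})$ with $I_{M_n}(u_n)\le\beta_m$. By \eqref{coerc} and (\ref{b3}) of Lemma \ref{basic},
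\begin{equation}\label{en}
\|u_n\|^2\le\frac{4q}{q-1}\beta_m,\qquad\|u_n\|^2\le2D_{M_n}(u_n)\le C\|u_n\|^{2p}.
\end{equation}
Let $u_n\rightharpoonup u_0\in H_m$. Then $\phi_n\rightharpoonup\K_\mu|u_0|^p$ in $L^{2N/\mu}$, while $F_{M_n}'(u_n)\to p|u_0|^{p-2}u_0$ strongly in the dual space $L^{2^*/p}$. Thus $u_0$ solves \eqref{pb}, and we have to show that $u_0\ne0$.

Suppose that $u_0=0$. By \eqref{en}, $D_{M_n}(u_n)$ is bounded away from zero, so $|u_n|_\infty\to\infty$. Hence $(u_n)$ is a concentrating sequence.

We claim that $X$ lies on the axis. Let $\omega$ be the weak limit of the measures $|\nabla u_n|^2dx$, and let $y\in X$. By \eqref{quant} and Sobolev's inequality, $\omega(\{y\})>0$. Test the equation with $u_n$ times a cut-off function which equals $1$ on $B_s(y)$ and is supported in $B_{2s}(y)$. Since $u_n\to0$ in $L^2$ and in $L^p$, the HLS and Sobolev inequalities give
\[
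\int_{B_s(y)}|\nabla u_n|^2\le\iint_{B_{3s}(y)^2}\frac{|u_n(x)|^p|u_n(x')|^p}{|x-x'|^\mu}+o(1)\le C\Big(\int_{B_{4s}(y)}|\nabla u_n|^2\Big)^p+o(1),
\]
where $C$ depends only on $\mu$. Letting $n\to\infty$ and then $s\to0$, we find $\omega(\{y\})\ge\e_0$, with $\e_0>0$ independent of $m$. The measure $\omega$ is invariant under $\mathcal R$. If $y$ were off the axis, \eqref{en} would give $2m\e_0\le\frac{4q}{q-1}\beta_m$. For large $m$ this contradicts Lemma \ref{ring}, and the claim is proved.

Let now $v$ be the function constructed in Lemma \ref{zero}. As a limit of elements of $H_m$, it satisfies $v\circ\mathcal R=-v$. The $L^2$ functions with this symmetry have a basis of Dirichlet eigenfunctions belonging to $H_m$. Let $e$ be one of them. By \eqref{coerc} its eigenvalue $\lambda_e$ is larger than $\lambda$. By symmetry $e$ vanishes on the axis, so $|e|\le C\dist(\cdot,X)$.

Let $\eta_s$ be a standard cut-off function which vanishes within distance $s$ of $X$ and equals $1$ beyond distance $2s$. Then $\Delta(\eta_se)-\eta_s\Delta e$ is $O(1/s)$ and is supported in a set of measure $O(s^3)$, so it tends to zero in $L^2$. Taking $\psi=\eta_se$ in \eqref{veq} and letting $s\to0$, we get $(\lambda-\lambda_e)\int ve=0$. Hence $v=0$, a contradiction.
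\end{proof}

\subsection{A nonexistence result}
We prove (\ref{1ii}) of Theorem \ref{Th1}. Now $p=5$, $-\Delta\phi=|u|^5$, and $x\cdot\nu>0$ on $\partial\Omega$. Let $u\ne0$ be a solution and put
\[
Q=\int_\Omega|u|^5=-\int_{\partial\Omega}\partial_\nu\phi>0,\qquad C_1=\int_{\partial\Omega}\frac1{x\cdot\nu},\qquad C_2=\sup_{y\in\Omega}|G(\cdot,y)|_2^2 .
\]
The constant $C_2$ is finite because $N=3$. With $V=x$ and $\chi=1$, the computations leading to \eqref{P1} and \eqref{P2} have no error terms, and they give the Pohozaev identity
\[
\lambda|u|_2^2=\frac12\int_{\partial\Omega}\Big(|\partial_\nu u|^2+\frac15|\partial_\nu\phi|^2\Big)x\cdot\nu .
\]
By the Cauchy-Schwarz inequality it follows that
\begin{equation}\label{low}
Q^2\le10\,C_1\lambda|u|_2^2 .
\end{equation}
In particular $\lambda>0$. Assume that $\lambda<\lambda_1$. By Kato's inequality, the function $z=|u|-\phi\in H^1_0(\Omega)$ satisfies weakly
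\[
-\Delta z\le\lambda|u|+\phi|u|^4-|u|^5=\lambda|u|-|u|^4z .
\]
Testing with $z^+$ we get $\lambda_1|z^+|_2^2\le\lambda|u|_2|z^+|_2$. Since $|u|\le\phi+z^+$, Minkowski's inequality yields
\begin{equation}\label{up}
\Big(1-\frac\lambda{\lambda_1}\Big)|u|_2\le|\phi|_2\le C_2^{1/2}Q .
\end{equation}
Combining \eqref{low} and \eqref{up}, we obtain
\begin{equation}\label{nec}
\Big(1-\frac\lambda{\lambda_1}\Big)^2\le10\,C_1C_2\,\lambda ,
\end{equation}
which is false for small $\lambda$.

In the unit ball $\lambda_1=\pi^2$ and $C_1=4\pi$. By Talenti's comparison theorem \cite{T}, $C_2=|G(\cdot,0)|_2^2=\frac1{12\pi}$. So \eqref{nec} reads $(1-\lambda/\pi^2)^2\le\frac{10}3\lambda$. For $0<\lambda\le0.28$ the left side is larger than $0.94$ and the right side is smaller than $0.94$. \qed

\section{The dimensions $N\ge4$}\label{N4}

Theorem \ref{Th2} rests on the following estimate, which is uniform with respect to the truncation.

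\begin{proposition}\label{apriori}
Under the assumptions of Theorem \ref{Th2} there is no concentrating sequence. In other words, for every $L$ there is $C$ such that $|u|_\infty\le C$ for all $M\in[1,\infty]$ and all solutions of \eqref{pbM} with $\|u\|\le L$.
\end{proposition}

\subsection{The decay estimate}
Let $(u_n)$ be a concentrating sequence, with $u_n\rightharpoonup u_0$, and let $X_n$ and $r_n$ be as in Lemma \ref{points}. The next lemma identifies the largest scale of concentration and controls $Z_n$ beyond it.

\begin{lemma}\label{decay}
For every $\theta\in\,]0,a[$ there are $\rho_0,c,C,R>0$ and points $y_n\in\overline\Omega$, with $0<\delta_n:=r_n(y_n)\to0$, such that
\begin{equation}\label{mass}
\int_{B_{R\delta_n}(y_n)}u_n^2\ge c\delta_n^2,\qquad\int_{B_{R\delta_n}(y_n)}f_n\ge c\delta_n^{\mu/2},
\end{equation}
and
\begin{equation}\label{dec}
Z_n\le C\big(\delta_n^\theta\,r_n^{-a-\theta}+b_n\,r_n^{\theta-a}\big)\qquad\hbox{on }\{\delta_n<r_n\le\rho_0\},
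\end{equation}
where $b_n=\sup\{Z_n(x):\ r_n(x)\ge\rho_0/2\}\le C$.
\end{lemma}

\begin{proof}
We drop the index $n$. We shall fix first a small $\e>0$ and then a small $\rho_0\in\,]0,1[$.

By the second inequality in \eqref{quant} at $(x_1,\rho_1)$, there are points with $r$ comparable to $\rho_1$ at which $r^aZ\ge c$. So, for $\e\le c$ and $n$ large, the compact set $\{r^aZ\ge\e,\ r\le\rho_0\}$ is not empty. Let $y$ be a maximum point of $r$ on this set and let $\delta=r(y)$. Then
\begin{equation}\label{small}
Z\le\e r^{-a}\qquad\hbox{on }\mathcal N:=\{\delta<r\le\rho_0\}.
\end{equation}
By \eqref{weak}, Lemma \ref{quantum} applies at $(y,\delta)$ if $\rho_0\le\rho_*$. This gives \eqref{mass}, with $c$ and $R$ independent of $\rho_0$.

Suppose that $\delta\to\bar\delta>0$ and $y\to\bar y$ along a subsequence. Since $u_n\to u_0$ in $L^p$, we get $\int_{B_{R\bar\delta}(\bar y)}|u_0|^p\ge c\bar\delta^{\mu/2}$. By H\"older's inequality, $\int_{B_{R\rho_0}(\bar y)}|u_0|^{2^*}\ge c$. This is impossible if $\rho_0$ is small enough. Thus $\delta\to0$.

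Let $\Phi=\delta^\theta r^{-a-\theta}+b\,r^{\theta-a}$ and $\Lambda=\sup_{\mathcal N}Z/\Phi$, which is finite for each $n$. By \eqref{weak} and the definition of $b$, we have $Z\le C\Phi$ at the points of $\mathcal N$ with $r\le2\delta$ or $r\ge\rho_0/2$. Let then $2\delta<r(x)<\rho_0/2$. We evaluate \eqref{Z} at $x$, splitting each integral into three parts.

On $\{r\le\delta\}$ the distance from $x$ is at least $r(x)/2$. By H\"older's inequality, $\int_{\{r\le\delta\}}Z^{p_\alpha}\le C\delta^{\alpha/2}$ and $\int_{\{r\le\delta\}}Z\le C\delta^a$. So this region contributes at most $C\delta^ar(x)^{-2a}\le C\Phi(x)$.

On $\{r>\rho_0\}$ the distance from $x$ is at least $\rho_0/2$, and $Z\le b\le C$. Since $p_\alpha\frac{N-2}\alpha>1$, this region contributes at most $C(\rho_0)\,b\le C(\rho_0)\Phi(x)$.

On $\mathcal N$, by \eqref{small},
\[
Z^{p_\alpha}\le\e^{\frac{2(N-\alpha)}{N-2}}\,r^{\alpha-N}(\Lambda\Phi)^{\frac\alpha{N-2}},\qquad Z\le\rho_0^2\,r^{-2}\Lambda\Phi .
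\]
For $0<s<\alpha$ we have
\[
\K_\alpha(r^{s-N})\le\sum_{j=1}^l\K_\alpha\big(|\cdot-x_j|^{s-N}\big)\le C\sum_{j=1}^l|\cdot-x_j|^{s-\alpha}\le Cl\,r^{s-\alpha}.
\]
We use this with $s=\frac\alpha2\pm\frac{\theta\alpha}{N-2}$, which is allowed because $\theta<a$, and we obtain
\[
\K_\alpha\big(r^{\alpha-N}\Phi^{\frac\alpha{N-2}}\big)\le C\,\Phi^{\frac\alpha{N-2}}.
\]

Collecting the three contributions, we arrive at
\[
\Lambda\le C(\rho_0)+C_0\Big(\rho_0^2+\sum_\alpha\e^{\frac{2(N-\alpha)}\alpha}\Big)\Lambda ,
\]
where $C_0$ does not depend on $\e$, $\rho_0$ or $n$. For $\e$ and $\rho_0$ small, the last term is at most $\Lambda/2$, and \eqref{dec} follows.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Proposition \ref{apriori}]
Suppose that $(u_n)$ is a concentrating sequence. Apply Lemma \ref{decay}, with $\theta<a$ to be chosen, and let $s_n\to0$ satisfy $s_n/\delta_n\to\infty$.

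Among the $l+1$ radii $\rho=54^js_n$, $0\le j\le l$, there is one for which the annulus $\{\rho/2<|x-y_n|<27\rho\}$ contains no point of $X_n$. For this radius, $r_n$ is comparable to $s_n$ on $\A=B_{26\rho}(y_n)\setminus B_\rho(y_n)$. By \eqref{dec} and \eqref{pw}, the right sides of \eqref{PR} and \eqref{PG} are at most
\[
C\int_\A\big(\rho^{-2}Z_n^2+Z_n^{2^*}\big)\le C\Big(\frac{\delta_n^{2\theta}}{s_n^{2\theta}}+b_n^2s_n^{2\theta}\Big).
\]
Using \eqref{mass}, we obtain for both kernels
\begin{equation}\label{key1}
\delta_n^2\le C\Big(\frac{\delta_n^{2\theta}}{s_n^{2\theta}}+b_n^2s_n^{2\theta}\Big),
\end{equation}
and in case (R) also
\begin{equation}\label{key2}
\delta_n^{\mu/2}\int_{\Omega\setminus B_{26\rho}(y_n)}f_n\le C\Big(\frac{\delta_n^{2\theta}}{s_n^{2\theta}}+b_n^2s_n^{2\theta}\Big).
\end{equation}
For $s_n=\sqrt{\delta_n}$ the right sides are $O(\delta_n^\theta)$.

\smallskip
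\emph{Case (\ref{a}).} Since $a>2$, we can take $\theta>2$, and \eqref{key1} gives a contradiction.

\smallskip
In the other two cases $\mu/2<a$, and we take $\theta\ge\frac12(a+\frac\mu2)$. With $s_n=\sqrt{\delta_n}$, H\"older's inequality gives $\int_{B_{26\rho}(y_n)}f_n\le C\delta_n^{\mu/4}$. Together with \eqref{key2} and \eqref{F}, this yields
\begin{equation}\label{vanish}
\int_\Omega\min\{|u_n|,1\}^p\le\int_\Omega f_n\le C\delta_n^{\gamma_0},\qquad\gamma_0=\min\Big\{\frac\mu4,\ \frac a2-\frac\mu4\Big\}>0 .
\end{equation}
In particular $u_0=0$.

\smallskip
\emph{Case (\ref{b}).} Here $a=2$. By \eqref{weak}, $Z_n$ is bounded on $\{r_n\ge\rho_0/4\}$. So $\nabla u_n$ is bounded on $\{r_n\ge\rho_0/3\}$, by elliptic estimates. If $r_n(x)\ge\rho_0/2$, we then deduce from \eqref{vanish} that
\[
|u_n(x)|^{p+N}\le C\delta_n^{\gamma_0},\qquad\phi_n(x)\le C\big(t^{N-\mu}+t^{-\mu}\delta_n^{\gamma_0}\big)\quad\hbox{for }0<t<\rho_0/4 .
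\]
Choosing $t=\delta_n^{\gamma_0/N}$, we get $b_n\le C\delta_n^\gamma$, where $\gamma\in\,]0,1[$ depends only on $N$ and $\mu$.

Since $\gamma$ is independent of $\theta$, we may assume from the start that $\theta>2-\gamma$. We now use \eqref{key1} again, with $s_n$ defined by $s_n^{2\theta}=\delta_n^{\theta-\gamma}$. It gives $\delta_n^2\le C\delta_n^{\theta+\gamma}$, a contradiction.

\smallskip
\emph{Case (\ref{c}).} Since $p>2$ and $u_0=0$, Lemma \ref{zero} provides $v\in L^2(\Omega)\setminus\{0\}$ satisfying \eqref{veq}. For $N\ge4$, the space $C^\infty_c(\R^N\setminus X)$ is dense in $H^2(\R^N)$. So there are smooth functions $\eta_j$, vanishing near $X$, with $\eta_j\to1$ in $H^2(\Omega)$.

Let $e$ be any Dirichlet eigenfunction, with eigenvalue $\lambda_e$. Taking $\psi=\eta_je$ in \eqref{veq} and letting $j\to\infty$, we get $(\lambda-\lambda_e)\int ve=0$. Since $\lambda\notin\sigma(-\Delta)$, this forces $v=0$, again a contradiction.
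\end{proof}

\subsection{Infinitely many solutions}

\begin{lemma}\label{spaces}
For every $k\ge1$ there is a $k$-dimensional space $W_k\subset C_c^\infty(\Omega)$ with $\sup_{W_k}I\le Ck^{1/\kappa}$.
\end{lemma}

\begin{proof}
In a fixed compact subset of $\Omega$ choose $2k$ disjoint balls of radius $ck^{-1/N}$. Let $\zeta_1,\dots,\zeta_{2k}$ be rescaled translates of a fixed bump function, of height one, supported in these balls. By Kashin's theorem \cite{Ka}, there is a $k$-dimensional subspace of $\R^{2k}$ on which
\[
\sum_j|t_j|\ge c\sqrt k\,\Big(\sum_jt_j^2\Big)^{1/2},
\]
with a universal constant $c$. Let $W_k$ consist of the functions $u=\sum t_j\zeta_j$ with $t$ in this subspace. For such functions,
\[
\|u\|^2\le Ck^{\frac2N-1}\sum_jt_j^2\le Ck^{\frac2N}|u|_1^2 .
\]
By \eqref{K} we also have $D_\infty(u)\ge c|u|_1^{2p}$. Hence
\[
\sup_{W_k}I\le\max_{s\ge0}\big(Ck^{2/N}s^2-cs^{2p}\big)=Ck^{\frac{2p}{N(p-1)}},
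\]
and $\frac{N(p-1)}{2p}=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2} completed]
By (\ref{b1}) and (\ref{b3}) of Lemma \ref{basic}, the solutions of \eqref{pbM} with $I_M(u)\le E$ are bounded in $H^1_0(\Omega)$, uniformly in $M$. By Proposition \ref{apriori} they satisfy $|u|_\infty\le C(E)$. For $M=\infty$, this and elliptic estimates give (\ref{2i}).

Now fix $k$ and let $E=Ck^{1/\kappa}$ be the bound in Lemma \ref{spaces}. Take a finite $M\ge C(E)$, so large that $\sup_{W_k}I_M\le E$. On $H^+$ we have $I_M(u)\ge c\|u\|^2-C\|u\|^{2p}$. By Proposition \ref{abstract}, problem \eqref{pbM} has at least $k-\dim H^-$ pairs of solutions with $0<I_M(u)\le E$. All of them satisfy $|u|_\infty\le M$, so they solve \eqref{pb} and $I(u)=I_M(u)$. This proves (\ref{2ii}).
\end{proof}

\subsection{The resonance case in dimension five}
In \cite{GR,ADV} the eigenfunctions are cut off around an interior point. We cut them off at the boundary, where they are small. We use two facts from \cite[Section 2]{ADV}, valid in case (G) with $N=5$, where $p=7/3$. If $S$ is the Sobolev constant, then $I$ satisfies the Palais-Smale condition below $c^*=\frac27S^{5/2}$, and
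\begin{equation}\label{J}
I(u)\le\frac57\|u\|^2-\frac\lambda2|u|_2^2-\frac37|u|_{2^*}^{2^*}\qquad\hbox{for all }u\in H^1_0(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th3}]
Fix $\bar x\in\partial\Omega$ and a small $r>0$. Let $\eta$ be a cut-off function which vanishes in $B_{4r}(\bar x)$ and equals $1$ outside $B_{8r}(\bar x)$, with $|\nabla\eta|\le C/r$. Every $e\in H^-$ satisfies $|e|+|\Delta e|\le Cr|e|_2$ in $B_{8r}(\bar x)$. Since $\int_\Omega e(-\Delta e-\lambda e)\le0$, we get
\[
\|\eta e\|^2-\lambda|\eta e|_2^2=\int_\Omega|\nabla\eta|^2e^2+\int_\Omega\eta^2e\,(-\Delta e-\lambda e)\le Cr^5|e|_2^2 .
\]
By \eqref{K} and the equivalence of norms on $H^-$, we have $D_\infty(\eta e)\ge c|e|_2^{2p}$ for small $r$. Therefore
\[
I(\eta e)\le Cr^{\frac{5p}{p-1}}=Cr^{35/4}\qquad\hbox{for all }e\in H^- .
\]

The set $\Omega\cap B_{4r}(\bar x)$ contains a ball of radius $r$. Let $U$ be the standard Sobolev extremal concentrated at its center at the scale $r^4$, and cut off inside this ball. The estimates of \cite{BN}, after rescaling the ball to unit size, give
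\[
\|U\|^2=S^{5/2}+O(r^9),\qquad|U|_{2^*}^{2^*}=S^{5/2}+O(r^{15}),\qquad|U|_2^2\ge cr^8 .
\]
By \eqref{J}, it follows that $\max_tI(tU)\le c^*-cr^8$ for small $r$.

The functions $\eta e$ and $U$ have disjoint supports and $K\ge0$. Hence
\[
I(\eta e+tU)\le I(\eta e)+I(tU)\le c^*-cr^8+Cr^{35/4},
\]
and the right side is smaller than $c^*$ for small $r$. Proposition \ref{abstract}, with $V=H^+$ and $W=\eta H^-\oplus\R U$, gives a nontrivial solution. Since $\lambda\ge\lambda_1$, testing the equation with the first eigenfunction shows that this solution changes sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} F. V. Atkinson, H. Brezis, L. A. Peletier, \emph{Nodal solutions of elliptic equations with critical Sobolev exponents}, J. Differential Equations 85 (1990), 151--170.

\bibitem{AD} A. Azzollini, P. d'Avenia, \emph{On a system involving a critically growing nonlinearity}, J. Math. Anal. Appl. 387 (2012), 433--438.

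\bibitem{ADV} A. Azzollini, P. d'Avenia, G. Vaira, \emph{Generalized Schr\"odinger-Newton system in dimension $N\ge3$: critical case}, arXiv:1607.07322.

\bibitem{BBF} P. Bartolo, V. Benci, D. Fortunato, \emph{Abstract critical point theorems and applications to some nonlinear problems with ``strong'' resonance at infinity}, Nonlinear Anal. 7 (1983), 981--1012.

\bibitem{B} H. Brezis, \emph{Some of my favorite open problems}, Rend. Lincei Mat. Appl. 34 (2023), 307--335.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CFS} G. Cerami, D. Fortunato, M. Struwe, \emph{Bifurcation and multiplicity results for nonlinear elliptic problems involving critical Sobolev exponents}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 341--350.

\bibitem{CL} W. Chen, C. Li, \emph{Methods on Nonlinear Elliptic Equations}, AIMS, Springfield, 2010.

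\bibitem{CW} W. Chen, Z. Wang, \emph{Blowing-up solutions for the Choquard type Brezis-Nirenberg problem in dimension three}, arXiv:2407.06905.

\bibitem{DS} G. Devillanova, S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations 7 (2002), 1257--1280.

\bibitem{DHR} O. Druet, E. Hebey, F. Robert, \emph{Blow-up Theory for Elliptic PDEs in Riemannian Geometry}, Princeton University Press, 2004.

\bibitem{FJ} D. Fortunato, E. Jannelli, \emph{Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains}, Proc. Roy. Soc. Edinburgh Sect. A 105 (1987), 205--213.

\bibitem{GY} F. Gao, M. Yang, \emph{On the Brezis-Nirenberg type critical problem for nonlinear Choquard equation}, arXiv:1604.00826.

\bibitem{G} J. Gao, \emph{Existence and asymptotics for the upper critical Choquard equation in dimension three}, arXiv:2603.24089.

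\bibitem{GR} F. Gazzola, B. Ruf, \emph{Lower-order perturbations of critical growth nonlinearities in semilinear elliptic equations}, Adv. Differential Equations 2 (1997), 555--572.

\bibitem{GV} M. Ghimenti, J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. 271 (2016), 107--135.

\bibitem{Ka} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.

\bibitem{SWY} L. Sun, J. Wei, W. Yang, \emph{On Brezis' first open problem: a complete solution}, arXiv:2503.06904.

\bibitem{T} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
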